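\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharpness of the Richter--Tchakalov bound]{Positive interpolation of multivariate completely monotone functions: the Richter--Tchakalov bound is asymptotically sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

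\begin{abstract}
The Taylor coefficients of order at most $n$ of a completely monotone function of $d$ variables can be matched by a sum of $D_n=\binom{n+d}{d}$ exponentials with positive coefficients. Gaussian quadrature saves half of these terms for $d=1$, and a quarter can be saved for $d=2$. We prove that for every $d\ge3$ no fixed proportion can be saved: an open set of data requires $D_n-O(n^{d-1}\log n)$ terms. Thus the Carath\'eodory number of the truncated moment problem is asymptotic to the number of moments. The same holds on every irreducible real algebraic set of dimension at least three, and one measure on the orthant is asymptotically extremal for all degrees at once. We deduce the leading order of the worst case size of commutative dilations, flat extensions and isometric embeddings into $\ell_p^N$. The proof places copies of one non-negative trigonometric polynomial at widely separated scales.
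\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The content of this article fits in one sentence: {\it from three variables on, the dimension count of Richter and Tchakalov is, to leading order, the best cubature theorem valid for all positive measures}.

Let $\Gamma\subset\R^d$ be an acute closed convex solid cone, with dual cone $\Gamma^*$. By Bernstein's theorem and its multivariate extensions \cite{HS}, the completely monotone functions on $\inte\Gamma$ are the Laplace transforms
$$
F(z)=\int_{\Gamma^*}e^{-z\cdot x}\,d\mu(x)
$$
of positive measures. The simplest among them are the finite sums
\begin{equation}\label{eq:sum}
\sum_{j=1}^N c_j\,e^{-z\cdot x_j},\qquad c_j>0.
\end{equation}
How large must $N$ be if such a sum is to match the Taylor coefficients of $F$ up to order $n$ at a point $\lambda\in\inte\Gamma$? Equivalently, how many nodes does a positive cubature rule of degree $n$ for $e^{-\lambda\cdot x}d\mu(x)$ need? The theorem of Richter and Tchakalov provides a solution with
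$$
D_n=\binom{n+d}{d}
$$
terms, one for each prescribed coefficient. Every term carries $d+1$ parameters, so one hopes for far fewer. In one variable Gaussian quadrature fulfils this hope.

Bhowmik, Chatterjee and Putinar \cite{BCP} recently relaxed the problem by replacing the nodes with a tuple of non-commuting symmetric matrices. Matrices of size at most $D_m$ then match the data up to order $2m+1$. To return to sums of the form \eqref{eq:sum} they pass to a commutative dilation, in the spirit of \cite{DST}, and bound its size by $D_{2m+1}$ through the Richter--Tchakalov theorem. We show that for $d\ge3$ this bound cannot be lowered by any constant factor.

The least number of nodes which suffices for all measures on $\R^d$ is the {\it Carath\'eodory number} $C_n$ of the truncated moment problem \cite{dDS,Sch}. For $d=1$ one has $C_n\sim\frac12D_n$. For $d=2$, Riener and Schweighofer \cite{RS} derived from Petrovsky's inequality on real plane curves that $\frac32m(m-1)+1$ nodes suffice in degree $2m-1$. This is about $\frac34D_{2m-1}$. For $d\ge3$ it has remained open, to our knowledge, whether some fixed proportion of the nodes can always be saved. The best lower bound we know is due to di Dio and Kummer \cite{dDK}:
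$$
\liminf_{n\to\infty}\frac{C_n}{D_n}\ \ge\ 1-\frac{d}{2^d}.
$$
They obtain a bound of the same shape on algebraic varieties, and they show that $C_n/D_n\to1$ when the degree is fixed and $d\to\infty$. In three variables their estimate gives $5/8$. Their measures live on the zero set of a sum of $d$ squares, and the missing proportion $d\,2^{-d}$ is the share of the ideal generated by the $d$ polynomials being squared.

We close the gap in every fixed dimension $d\ge3$. By Theorem~\ref{Thm:main},
$$
\Big(1-\frac{4d^3\,(1+\log_2(n+1))}{n+d}\Big)D_n\ \le\ C_n\ \le\ D_n.
$$
The lower bound holds on an open set of moment data. The measure may have a smooth density supported in any prescribed open set, while the nodes may lie anywhere in $\R^d$. Theorem~\ref{Thm:variety} extends the asymptotic formula to every irreducible real algebraic set of dimension at least three. Theorem~\ref{Thm:single} produces a single measure which needs $(1-o(1))D_n$ nodes as $n\to\infty$.

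The obstruction comes from positivity. By \cite{AH,BT}, every real form of degree $n\ge5$ in $d+1$ variables is a combination of at most $2\lceil D_n/(d+1)\rceil$ powers of real linear forms, if both signs are allowed.

The following {\it basic example} contains the first idea of the proof. The trigonometric polynomial
$$
1+\cos k\theta_1\cos k\theta_2\cos k\theta_3+\sin k\theta_1\sin k\theta_2\sin k\theta_3
$$
is non-negative and has $(2k)^3$ zeros. These zeros impose independent conditions on the $(2k+1)^3$-dimensional space of trigonometric polynomials of degree at most $k$ in each variable. A measure carried by the zeros is therefore determined by its moments, and none of its atoms can be spared. This settles the problem when the exponents fill a cube. The second idea is to pack the simplex $|\alpha|\le n$ with cubes, and to place a copy of the example at its own scale for each cube. The moments in one cube then detect only the corresponding copy, so the numbers of nodes add up.

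Several ingredients have a history. Zeros of non-negative polynomials give the lower bounds in \cite{Rez,dDS,dDK}. For $k=1$ the polynomial above is the form of Choi and Lam \cite{CL}, and the independence of its zeros recalls the parity argument of Greenberger, Horne, Zeilinger and Mermin \cite{Mer}. Separating scales by a convex piecewise affine function is the principle of Viro's patchworking \cite{Viro}, used for secant varieties in \cite{Dra} and for curves with many isolated real points in \cite{BDIM}. Here it is applied to measures, and no polynomials have to be glued. On varieties we count leading exponents as in the theory of Newton--Okounkov bodies \cite{KK}.

The article is organized as follows. Section~\ref{Sec:prelim} fixes the terminology and records two elementary lemmas. Section~\ref{Sec:torus} treats the torus, and Section~\ref{Sec:scales} the separation of scales. The lower bounds are proved in Section~\ref{Sec:nodes}. Section~\ref{Sec:conseq} translates them to completely monotone functions, commutative dilations and Banach spaces. Examples and open questions close the article.

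\section{Preliminaries}\label{Sec:prelim}

\noindent\textbf{Notations:}
\begin{itemize}
\item $\Delta_n=\{\alpha\in\N_0^d:|\alpha|\le n\}$, so that $D_n=|\Delta_n|$.
\item $\T^d=(\R/2\pi\Z)^d$, and $\mathcal T_k$ is the space of real trigonometric polynomials on $\T^d$ of degree at most $k$ in each variable.
\item $t^{-u}y=(t^{-u_1}y_1,\dots,t^{-u_d}y_d)$ for $t>0$ and $u,y\in\R^d$.
\item Measures are positive Borel measures, unless stated otherwise.
\item Implied constants do not depend on the degree $n$.
\end{itemize}

\subsection{Cubature rules}
Let $X\subset\R^{d'}$ be a real algebraic set. We write $V_n$ for the space of restrictions to $X$ of real polynomials of degree at most $n$, and $H(n)=\dim V_n$.

\begin{definition}
Let $\mu$ be a measure on $X$ with $V_n\subset L^1(\mu)$. A {\em rule of degree $n$} for $\mu$ is a finitely supported measure $\nu$ on $X$ such that $\int f\,d\nu=\int f\,d\mu$ for all $f\in V_n$. Its atoms are the {\em nodes}. The least number of nodes is denoted by $N_n(\mu;X)$, or by $N_n(\mu)$ when $X=\R^d$.
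\end{definition}

The nodes need not belong to $\supp\mu$. The classical upper bound is the following; see \cite[Theorem 1.24]{Sch}.

\begin{theorem}[Richter, Tchakalov]\label{Thm:RT}
Every such measure $\mu$ has a rule of degree $n$ with at most $H(n)$ nodes, all in $\supp\mu$.
\end{theorem}

\subsection{Leading exponents}\label{Sub:leading}
Suppose that $X$ is irreducible of dimension $d$, and let $o\in X$ be a nonsingular point \cite[Section 3.3]{BCR}. After an affine change of coordinates, $o=0$ and the projection $\pi(x)=(x_1,\dots,x_d)$ maps a neighbourhood of $o$ in $X$ bianalytically onto a neighbourhood of $0$ in $\R^d$. For $\beta\in\N_0^d$, the monomial $x^\beta$ refers to these first $d$ coordinates. The case $X=\R^d$ is included.

A proper algebraic subset of $X$ has dimension less than $d$. Hence every non-zero $g\in V_n$ has a non-zero Taylor series $\sum g_\alpha x^\alpha$ at $o$ in the coordinates $x_1,\dots,x_d$. Fix $w\in(0,\infty)^d$ with rationally independent entries. The {\em leading exponent} of $g$ is the index $b$ which minimizes $w\cdot b$ subject to $g_b\ne0$. We call $g$ {\em normalized} if $g_b=1$.

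Let $S_n$ be the set of leading exponents of the non-zero elements of $V_n$. Gaussian elimination and multiplication by monomials give
\begin{equation}\label{eq:S}
|S_n|=H(n),\qquad S_n+\alpha\subset S_{n+|\alpha|}\quad(\alpha\in\N_0^d).
\end{equation}
By Hilbert's theorem, $H(n)=\kappa n^d+O(n^{d-1})$ for some $\kappa>0$.

\begin{lemma}\label{Lem:leading}
Let $g$ be normalized, with leading exponent $b$, and regard it near $o$ as a function of $x_1,\dots,x_d$. If the direction of $u\in(0,\infty)^d$ is close enough to that of $w$, then
$$
\lim_{t\to\infty}t^{u\cdot b}g(t^{-u}y)=y^b,\qquad y\in\R^d.
$$
\end{lemma}

\begin{proof}
Choose an integer $R$ with $(R+1)\min_iw_i>w\cdot b$. For directions close to $w$ we still have $(R+1)\min_iu_i>u\cdot b$. We also have $u\cdot\alpha>u\cdot b$ for the finitely many $\alpha\ne b$ with $|\alpha|\le R$ and $g_\alpha\neq0$. Now apply Taylor's formula with remainder $O(|x|^{R+1})$.
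\end{proof}

\subsection{Dyadic cubes}
A {\em dyadic cube} of side $2^s$ is a set
$$
Q=\alpha_0+\{0,\dots,2^s-1\}^d,\qquad \alpha_0\in2^s\N_0^d,\ s\ge0.
$$
Two dyadic cubes are nested or disjoint. Put $r(Q)=(2^s-2)^d$ for $s\ge2$, and $r(Q)=0$ for $s\le1$. In all cases
\begin{equation}\label{eq:r}
r(Q)\ge(1-2d\,2^{-s})\,|Q|.
\end{equation}
For $s\ge2$ we write
\begin{equation}\label{eq:cube}
Q=2b+\{0,\dots,2k+1\}^d,\qquad k=2^{s-1}-1,\quad b\in(k+1)\N_0^d,
\end{equation}
so that $r(Q)=(2k)^d$.

\begin{lemma}\label{Lem:affine}
Let $Q_1,\dots,Q_J$ be pairwise disjoint dyadic cubes. There are affine functions $\ell_1,\dots,\ell_J$ on $\R^d$ such that $\ell_j>\ell_i$ on $Q_j$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
We use induction on $J$, the case $J=1$ being trivial. For $J\ge2$, consider the smallest dyadic cube containing all the $Q_j$. Each $Q_j$ lies in one of its $2^d$ children, and they do not all lie in the same child. Hence there is an affine function $\ell$ which is negative on some of the $Q_j$ and positive on all the others, both groups being non-empty. Choose functions $\ell_j$ for each group separately. Then add a large positive multiple of $\ell$ to those of the second group.
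\end{proof}

\section{A rigid measure on the torus}\label{Sec:torus}

From now on $d\ge3$. The next theorem is the only place where this is essential.

\begin{theorem}\label{Thm:torus}
For every $k\ge1$ there is a non-negative $P\in\mathcal T_k$ with exactly $(2k)^d$ zeros, such that the evaluations at these zeros are linearly independent on $\mathcal T_k$. Consequently, a measure carried by the zeros of $P$ is determined, among all measures on $\T^d$, by its values on $\mathcal T_k$.
\end{theorem}

\begin{proof}
Choose $\gamma\in\R^d$ such that
\begin{equation}\label{eq:gamma}
\gamma_1=\gamma_2=\frac\pi2,\qquad\gamma_3\notin\pi\Z,\qquad \tau\cdot\gamma\notin2\pi\Z\ \text{ for all }\tau\in\{-1,1\}^d.
\end{equation}
For instance, take $\gamma_i=2^{-i}$ for $i\ge3$. Define
$$
P=1+A+B,\qquad A(\theta)=\prod_{i=1}^d\cos k\theta_i,\qquad B(\theta)=\prod_{i=1}^d\cos(k\theta_i-\gamma_i).
$$

\smallskip
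\noindent\textbf{Positivity and zeros:} The Cauchy--Schwarz inequality gives
$$
|A|+|B|\le|\cos k\theta_1\cos k\theta_2|+|\sin k\theta_1\sin k\theta_2|\le1,
$$
so $P\ge0$. At a zero of $P$ both inequalities are equalities. If $A$ and $B$ were both non-zero there, we would have $|\cos k\theta_3|=|\cos(k\theta_3-\gamma_3)|=1$, contrary to $\gamma_3\notin\pi\Z$. Thus $A=-1$ or $B=-1$. Conversely, $A=-1$ forces $\sin k\theta_1=0$ and hence $B=0$. Likewise $B=-1$ forces $A=0$. So the zero set is the disjoint union of
$$
Z'=\Big\{\frac{\pi m}{k}:\ m\in(\Z/2k\Z)^d,\ m_1+\dots+m_d\text{ odd}\Big\}
\quad\text{and}\quad Z''=Z'+\frac\gamma k.
$$
Each of these sets has $\frac12(2k)^d$ points.

\smallskip
\noindent\textbf{Independence:} Let $\rho'$ and $\rho''$ be signed measures on $Z'$ and $Z''$ whose sum annihilates $\mathcal T_k$. Write $\widehat\rho(\xi)=\int e^{i\xi\cdot\theta}d\rho(\theta)$. Given $\xi\in\{-k,\dots,k\}^d$, choose signs $\tau\in\{-1,1\}^d$ with $\tau_i\xi_i\le0$ for all $i$. Then $\xi+k\tau$ also belongs to $\{-k,\dots,k\}^d$. The function $e^{ik\tau\cdot\theta}$ equals $-1$ on $Z'$ and $-e^{i\tau\cdot\gamma}$ on $Z''$. Testing against the frequencies $\xi$ and $\xi+k\tau$ therefore gives
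$$
\widehat{\rho'}(\xi)+\widehat{\rho''}(\xi)=0,\qquad
\widehat{\rho'}(\xi)+e^{i\tau\cdot\gamma}\,\widehat{\rho''}(\xi)=0.
$$
By \eqref{eq:gamma}, $\widehat{\rho'}(\xi)=\widehat{\rho''}(\xi)=0$. The functions $\widehat{\rho'}(\xi)$ and $e^{-i\xi\cdot\gamma/k}\widehat{\rho''}(\xi)$ have period $2k$ in each variable. Hence they vanish on $\Z^d$, and $\rho'=\rho''=0$.

\smallskip
\noindent\textbf{Concluding part:} Let $\rho$ be carried by $Z'\cup Z''$, and let a measure $\tilde\rho$ agree with $\rho$ on $\mathcal T_k$. Then $\int P\,d\tilde\rho=0$, so $\tilde\rho$ is carried by $Z'\cup Z''$ as well. By independence, $\tilde\rho=\rho$.
\end{proof}

We need a version in $\R^d$ which tolerates small errors in the moments.

\begin{lemma}\label{Lem:stable}
For every $k\ge1$ there are a set $Z_k\subset(0,\infty)^d$ of $(2k)^d$ points, pairwise disjoint open sets $U_{k,z}\ni z$ $(z\in Z_k)$ with compact closures in $(0,\infty)^d$, and $\varepsilon_k>0$, with the following property. If a finitely supported measure $\nu$ on $\R^d$ satisfies
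$$
\Big|\int y^\beta d\nu(y)-\sum_{z\in Z_k}z^\beta\Big|<\varepsilon_k,\qquad\beta\in\{0,\dots,2k\}^d,
$$
then $\nu$ has an atom in every $U_{k,z}$.
\end{lemma}

\begin{proof}
Choose $\theta_*$ such that no zero of $P$ has a coordinate equal to $\theta_*+\pi$ modulo $2\pi$. The substitution
$$
y_i=c+\tan\frac{\theta_i-\theta_*}{2}
$$
identifies $\R^d$ with an open subset of $\T^d$ containing the zeros of $P$. For large $c$ these zeros form a set $Z_k\subset(0,\infty)^d$. Let $\zeta$ be the counting measure of $Z_k$, and take small balls for the sets $U_{k,z}$. With $\omega(y)=\prod_i(1+(y_i-c)^2)^k$, the functions $y^\beta/\omega(y)$, $\beta\in\{0,\dots,2k\}^d$, form a basis of $\mathcal T_k$.

Suppose that no $\varepsilon_k$ works. Then there are a point $z\in Z_k$ and measures $\nu_m$ with $\nu_m(U_{k,z})=0$, whose listed moments converge to those of $\zeta$. Regard the measures $\omega\nu_m$ as measures on $\T^d$. Their values on $\mathcal T_k$ converge to those of $\omega\zeta$, and in particular their masses are bounded. By Theorem~\ref{Thm:torus}, every weak-$*$ limit point equals $\omega\zeta$. But such a limit point gives no mass to the open set $U_{k,z}$, a contradiction.
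\end{proof}

\section{Separation of scales}\label{Sec:scales}

Let $X$, $o$ and $w$ be as in Subsection~\ref{Sub:leading}. We show that the nodes forced by disjoint cubes of exponents can be counted together.

\begin{proposition}\label{Prop:scales}
Let $Q_j=2b_j+\{0,\dots,2k_j+1\}^d$, $1\le j\le J$, be pairwise disjoint dyadic cubes of side at least $4$. Let $g_j$ be a normalized polynomial on $X$ with leading exponent $b_j$. Then there are a finitely supported measure $\sigma$ on $X$, carried by any prescribed neighbourhood of $o$, a number $\eta>0$, and pairwise disjoint sets $W_{j,z}\subset X$ $(1\le j\le J,\ z\in Z_{k_j})$ with the following property.

If $\nu$ is a finitely supported measure on $X$ and, for some $j$,
\begin{equation}\label{eq:close}
\Big|\int g_j^2x^\beta\,d\nu-\int g_j^2x^\beta\,d\sigma\Big|<\eta,\qquad\beta\in\{0,\dots,2k_j\}^d,
\end{equation}
then $\nu$ has an atom in each of the $r(Q_j)$ sets $W_{j,z}$.

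When $X=\R^d$, the support of $\sigma$ and the closures of the sets $W_{j,z}$ are compact subsets of $(0,\infty)^d$.
\end{proposition}

\begin{proof}
Let $\ell_j(\alpha)=a_j\cdot\alpha+e_j$ be given by Lemma~\ref{Lem:affine}. The vectors $a_j$ are distinct, because $\ell_j-\ell_i$ changes sign for $i\ne j$. Put $u_j=Mw-a_j$. We take $M$ so large that all $u_i$ lie in $(0,\infty)^d$ and Lemma~\ref{Lem:leading} applies to every pair $g_j,u_i$.

\smallskip
\noindent\textbf{The measure:} For large $t$ and $z\in Z_{k_i}$, let $x_{i,z}(t)$ be the point of $X$ near $o$ with $\pi(x_{i,z}(t))=t^{-u_i}z$. These points tend to $o$ as $t\to\infty$. Define
$$
\sigma_t=\sum_{i=1}^J t^{e_i}\sum_{z\in Z_{k_i}}z^{-2b_i}\,\delta_{x_{i,z}(t)}.
$$
Fix $j$ and $\beta\in\{0,\dots,2k_j\}^d$, and put $\alpha=2b_j+\beta\in Q_j$. By Lemma~\ref{Lem:leading}, the value of $g_j^2x^\beta$ at $x_{i,z}(t)$ is $t^{-u_i\cdot\alpha}(z^\alpha+o(1))$. Since $e_i-u_i\cdot\alpha=\ell_i(\alpha)-Mw\cdot\alpha$, we obtain
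$$
t^{Mw\cdot\alpha-\ell_j(\alpha)}\int g_j^2x^\beta\,d\sigma_t
=\sum_{i=1}^Jt^{\ell_i(\alpha)-\ell_j(\alpha)}\Big(\sum_{z\in Z_{k_i}}z^{\alpha-2b_i}+o(1)\Big).
$$
The terms with $i\ne j$ tend to zero. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{Mw\cdot\alpha-\ell_j(\alpha)}\int g_j^2x^\beta\,d\sigma_t=\sum_{z\in Z_{k_j}}z^\beta.
\end{equation}

\smallskip
\noindent\textbf{The sets:} Put
$$
W_{j,z}=\{x\in X:\ \pi(x)\in t^{-u_j}U_{k_j,z}\}.
$$
For fixed $j$ these sets are disjoint. If $i\ne j$, then $u_i$ and $u_j$ differ in some coordinate. All the sets $U_{k_j,z}$ lie in one compact subset of $(0,\infty)^d$, so this coordinate separates $W_{i,z'}$ from $W_{j,z}$ for large $t$.

Fix $t$ so large that the sets $W_{j,z}$ are pairwise disjoint, that $\sigma=\sigma_t$ is carried by the prescribed neighbourhood, and that each expression in \eqref{eq:limit} is within $\varepsilon_{k_j}/2$ of its limit.

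\smallskip
\noindent\textbf{Forcing the atoms:} Given $\nu$, let $\nu_j$ be the image of the positive measure $t^{2u_j\cdot b_j-e_j}g_j^2\,\nu$ under the map $x\mapsto t^{u_j}\pi(x)$. With $\alpha=2b_j+\beta$ as before,
$$
\int y^\beta\,d\nu_j(y)=t^{Mw\cdot\alpha-\ell_j(\alpha)}\int g_j^2x^\beta\,d\nu.
$$
Since $t$ is fixed, there is $\eta>0$ such that \eqref{eq:close} puts all these numbers within $\varepsilon_{k_j}$ of $\sum_{z\in Z_{k_j}}z^\beta$. By Lemma~\ref{Lem:stable}, $\nu_j$ has an atom in every $U_{k_j,z}$. Hence $\nu$ has an atom in every $W_{j,z}$. The last assertion is clear from the construction.
\end{proof}

\section{The number of nodes}\label{Sec:nodes}

\subsection{Euclidean space}
We can now prove the main result.

\begin{theorem}\label{Thm:main}
Let $d\ge3$, $n\ge1$, and let $U\subset\R^d$ be a non-empty open set. There is a finitely supported measure $\sigma$ on $U$ such that
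\begin{equation}\label{eq:main}
N_n(\mu)\ \ge\ \Big(1-\frac{4d^3\,(1+\log_2(n+1))}{n+d}\Big)\binom{n+d}{d}
\end{equation}
for every measure $\mu$ on $\R^d$ whose moments of degree at most $n$ are sufficiently close to those of $\sigma$. In particular, \eqref{eq:main} holds for some measure with a density in $C_c^\infty(U)$.
\end{theorem}

\begin{proof}
Translate so that $0\in U$. The maximal dyadic cubes contained in $\Delta_n$ form a partition $\mathcal Q$ of $\Delta_n$. Apply Proposition~\ref{Prop:scales} to those of side at least $4$, with $X=\R^d$ and $g_j=x^{b_j}$. The test functions $g_j^2x^\beta$ are monomials with exponents in $Q_j\subset\Delta_n$. If the moments of $\mu$ are within $\eta$ of those of $\sigma$, then every rule of degree $n$ for $\mu$ satisfies \eqref{eq:close} for all $j$. Thus
$$
N_n(\mu)\ge\sum_{Q\in\mathcal Q}r(Q).
$$

Let $Q\in\mathcal Q$ have side $2^s$. The dyadic cube of side $2^{s+1}$ containing $Q$ has a point outside $\Delta_n$. Hence $n-d\,2^{s+1}<|\alpha|\le n$ on $Q$. Each layer $\{|\alpha|=m\}$ with $m\le n$ has at most
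$$
L=\binom{n+d-1}{d-1}=\frac{d\,D_n}{n+d}
$$
points. So the cubes of side $2^s$ in $\mathcal Q$ cover at most $d\,2^{s+1}L$ points. Only sides $2^s\le n+1$ occur, and \eqref{eq:r} gives
$$
D_n-\sum_{Q\in\mathcal Q}r(Q)\le\sum_{2^s\le n+1}2d\,2^{-s}\cdot d\,2^{s+1}L\le4d^2L\,(1+\log_2(n+1)).
$$
This is \eqref{eq:main}. For the last assertion, mollify $\sigma$.
\end{proof}

\subsection{Real algebraic sets}
On a variety we use cubes of a single size.

\begin{theorem}\label{Thm:variety}
Let $X$ be an irreducible real algebraic set of dimension $d\ge3$, and let $U\subset X$ be a neighbourhood of a nonsingular point. There is a constant $C$ with the following property. For every $n\ge1$ there is a finitely supported measure $\sigma$ on $U$ such that
$$
H(n)-Cn^{d-1/2}\ \le\ N_n(\mu;X)\ \le\ H(n)
$$
for every measure $\mu$ on $X$ whose moments of degree at most $n$ are sufficiently close to those of $\sigma$.
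\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{Thm:RT}. For the lower bound we may assume that $n$ is large. Choose $s$ with $\sqrt n\le2^s<2\sqrt n$, and put
$$
k=2^{s-1}-1,\qquad m=\lfloor n/2\rfloor-dk,\qquad E=S_m\cap(k+1)\N_0^d.
$$
Round each coordinate of an element of $S_{m-dk}$ up to a multiple of $k+1$. This adds a vector of $\{0,\dots,k\}^d$, so by \eqref{eq:S} the result lies in $E$. At most $(k+1)^d$ elements have the same image. Hence
$$
|E|\ge\frac{H(m-dk)}{(k+1)^d}.
$$

For $b\in E$ choose a normalized $g_b\in V_m$ with leading exponent $b$. The cubes \eqref{eq:cube} with $b\in E$ are dyadic and pairwise disjoint. The test functions $g_b^2x^\beta$ have degree at most $2m+2dk\le n$. Proposition~\ref{Prop:scales} therefore gives a measure $\sigma$ near which
$$
N_n(\mu;X)\ge(2k)^d|E|\ge\Big(\frac{2k}{k+1}\Big)^dH\big(\lfloor n/2\rfloor-2dk\big).
$$
Since $k$ is comparable to $\sqrt n$ and $H(n)=\kappa n^d+O(n^{d-1})$, the right side equals $H(n)-O(n^{d-1/2})$.
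\end{proof}

\subsection{One measure for all degrees}
So far the measure has depended on $n$. This can be avoided.

\begin{theorem}\label{Thm:single}
For $d\ge3$ there is a measure $\mu$ on $(0,\infty)^d$, with a $C^\infty$ density and finite moments of all orders, such that
$$
N_n(\mu)\ge D_n-O(n^{d-1/2})\qquad\text{for all }n\ge1.
$$
\end{theorem}

\begin{proof}
For $m\ge4$ let $\Sigma_m=\{\alpha\in\N_0^d:2^m<|\alpha|\le2^{m+1}\}$. Let $\mathcal Q_m$ be the family of dyadic cubes of side $2^{\lceil m/2\rceil}$ contained in $\Sigma_m$. Apply Proposition~\ref{Prop:scales} to $\mathcal Q_m$, with $X=\R^d$ and $g_j=x^{b_j}$. We obtain a measure $\sigma_m$, a number $\eta_m\le1$, and a finite family $\mathcal W_m$ of disjoint sets. (If $\mathcal Q_m$ is empty, take $\sigma_m=0$ and $\eta_m=1$.) After mollifying $\sigma_m$ and halving $\eta_m$, we may assume that $\sigma_m$ has a density in $C_c^\infty((0,\infty)^d)$.

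\smallskip
\noindent\textbf{Choice of scales:} Put $c_m=2^m+\frac12$. For $T_m\ge1$, let $\mu_m$ be the image of $T_m^{-c_m}\sigma_m$ under $x\mapsto T_mx$, so that
$$
\int x^\alpha d\mu_m=T_m^{|\alpha|-c_m}\int x^\alpha d\sigma_m.
$$
The exponent $|\alpha|-c_m$ is negative for $|\alpha|\le2^m$ and positive on $\Sigma_m$. We can therefore choose $T_m$ inductively, so large that:
\begin{itemize}
\item[(i)] $\int x^\alpha d\mu_m<2^{-m-1}\min_{l\le m}\eta_l$ for $|\alpha|\le2^m$;
\item[(ii)] $T_m^{c_m-|\alpha|}\sum_{l<m}\int x^\alpha d\mu_l<\eta_m/2$ for $\alpha\in\Sigma_m$;
\item[(iii)] the support of $\mu_m$ lies in $\{|x|>m\}$, and the sets $T_mW$, $W\in\mathcal W_m$, do not meet the sets $T_lW'$ with $l<m$ and $W'\in\mathcal W_l$.
\end{itemize}
Let $\mu=\sum_m\mu_m$. By (i) all its moments are finite, and by (iii) its density is smooth. For $\alpha\in\Sigma_m$ we have $T_m^{c_m-|\alpha|}\le1$. Using (ii) for the earlier terms and (i) for the later ones, we get
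\begin{equation}\label{eq:shell}
\Big|T_m^{c_m-|\alpha|}\int x^\alpha d\mu-\int x^\alpha d\sigma_m\Big|<\eta_m,\qquad\alpha\in\Sigma_m.
\end{equation}

\smallskip
\noindent\textbf{Counting the nodes:} Let $\nu$ be a rule of degree $n$ for $\mu$, and let $Q\in\mathcal Q_m$ be contained in $\Delta_n$. By \eqref{eq:shell}, the image of $T_m^{c_m}\nu$ under $x\mapsto x/T_m$ satisfies \eqref{eq:close} for the cube $Q$ and the measure $\sigma_m$. Thus $Q$ forces $r(Q)$ nodes of $\nu$. By (iii) and Proposition~\ref{Prop:scales}, different cubes force different nodes.

The points of $\Sigma_m\cap\Delta_n$ not covered by such cubes lie within $d\,2^{\lceil m/2\rceil}$ layers of one of the two hyperplanes bounding this set. There are $O(2^{m(d-1/2)})$ of them. By \eqref{eq:r}, the total loss $\sum(|Q|-r(Q))$ over $\mathcal Q_m$ is also $O(2^{m(d-1/2)})$. Summing over $2^m<n$ completes the proof.
\end{proof}

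For compactly supported measures we obtain the same behaviour along a subsequence, and it is typical in the sense of Baire.

\begin{proposition}\label{Prop:Baire}
Let $K\subset\R^d$, $d\ge3$, be compact with non-empty interior. The probability measures $\mu$ on $K$ with $\limsup_nN_n(\mu)/D_n=1$ contain a dense $G_\delta$ set in the weak-$*$ topology.
\end{proposition}

\begin{proof}
For $q\ge1$, let $G_q$ be the interior of the set of $\mu$ such that $N_n(\mu)\ge(1-1/q)D_n$ for some $n\ge q$. By Baire's theorem it suffices to show that each finitely supported probability measure $\mu_0$ lies in the closure of $G_q$.

Take as origin a point of $\inte K\setminus\supp\mu_0$. Choose a polynomial $h$ which vanishes on $\supp\mu_0$ and has $h(0)=1$. Repeat the proof of Theorem~\ref{Thm:main} with $\Delta_{n-2\deg h}$ in place of $\Delta_n$, and with $g_j=h\,x^{b_j}$. All test functions have degree at most $n$ and vanish on $\supp\mu_0$. Moreover, $N_n$ is unchanged when a measure is multiplied by a positive constant. Hence, for large $n$ and every $\delta>0$, the normalization of $\mu_0+\delta\sigma$ belongs to $G_q$. Let $\delta\to0$.
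\end{proof}

\section{Exponential sums, commutative dilations and embeddings}\label{Sec:conseq}

\subsection{Completely monotone functions}
We return to the question of the Introduction.

\begin{corollary}\label{Cor:CM}
Let $\Gamma\subset\R^d$, $d\ge3$, be an acute closed convex solid cone, and let $\lambda\in\inte\Gamma$.
\begin{itemize}
\item[(a)] For every $n\ge2$ there is a completely monotone function on $\Gamma$ such that each sum \eqref{eq:sum} with $x_j\in\R^d$, matching its Taylor coefficients at $\lambda$ up to order $n$, has $N\ge D_n-O(n^{d-1}\log n)$ terms.
\item[(b)] The same holds at $(\lambda,1)$ for the interpolation of Stieltjes--Fantappi\`e transforms $\int_{\Gamma^*}(z_0+z\cdot x)^{-1}d\mu(x)$ by sums $\sum_jc_j(z_0+z\cdot x_j)^{-1}$ with $c_j>0$ and $x_j\in\Gamma^*$.
\item[(c)] There is one entire function, completely monotone on $\Gamma$, which needs $(1-o(1))D_n$ terms at $\lambda$ along a sequence of orders $n\to\infty$.
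\item[(d)] There is one completely monotone function, smooth up to the vertex of $\Gamma$, which needs $D_n-O(n^{d-1/2})$ terms at the vertex for all $n$.
\end{itemize}
\end{corollary}

\begin{proof}
If $F$ is the Laplace transform of $\mu$, then
$$
(-1)^{|\alpha|}\partial^\alpha F(\lambda)=\int x^\alpha e^{-\lambda\cdot x}d\mu(x).
$$
So \eqref{eq:sum} matches $F$ to order $n$ exactly when $\sum_jc_je^{-\lambda\cdot x_j}\delta_{x_j}$ is a rule of degree $n$ for $e^{-\lambda\cdot x}d\mu$. Part (a) now follows from Theorem~\ref{Thm:main} with $U=\inte\Gamma^*$. Part (c) follows from Proposition~\ref{Prop:Baire} with a ball $K\subset\Gamma^*$. For (d), choose linear coordinates in which $\Gamma^*$ contains the positive orthant, and use Theorem~\ref{Thm:single}.

For (b), let $\Phi$ be the transform and put $y(x)=x/(1+\lambda\cdot x)$. Then
$$
\partial_z^\alpha\Phi(\lambda,1)=(-1)^{|\alpha|}\,|\alpha|!\int y(x)^\alpha\,\frac{d\mu(x)}{1+\lambda\cdot x}.
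$$
The map $y$ is a diffeomorphism of $\inte\Gamma^*$ onto an open set $U$. Apply Theorem~\ref{Thm:main} in the variable $y$.
\end{proof}

\subsection{Commutative dilations and flat extensions}
For a sequence $(m_\alpha)$, the Hankel matrix of order $r$ is $(m_{\alpha+\beta})_{\alpha,\beta\in\Delta_r}$. We use the flat extension theorem of Curto and Fialkow \cite{CF}, \cite[Chapter 17]{Sch}. It states that if the matrix of order $r+1$ is positive semi-definite and has the same rank as the matrix of order $r$, then $(m_\alpha)_{|\alpha|\le2r+2}$ is the moment sequence of a measure whose number of atoms equals this rank.

\begin{corollary}\label{Cor:dilation}
Let $d\ge3$ and $n\ge2$, and let $\mu$ satisfy \eqref{eq:main}.
\begin{itemize}
\item[(a)] Suppose that $A_1,\dots,A_d$ are commuting real symmetric $N\times N$ matrices, and that $\langle A^\alpha u,u\rangle=\int x^\alpha d\mu$ for $|\alpha|\le n$ and some vector $u$. Then $N\ge D_n-O(n^{d-1}\log n)$.
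\item[(b)] Suppose that the moments of $\mu$ of degree at most $n$ extend to a sequence $(m_\alpha)_{|\alpha|\le2r+2}$ satisfying the hypothesis of the flat extension theorem. Then $r\ge n-4d^3(1+\log_2(n+1))$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), simultaneous diagonalization gives a rule of degree $n$ with at most $N$ nodes. In (b), the flat extension theorem gives one with at most $D_r$ nodes. If $r<n$, then $D_r/D_n\le(r+d)/(n+d)$, and the claim follows from \eqref{eq:main}.
\end{proof}

Take $n=2m+1$ in (a). The matrices of \cite{BCP} have size at most $D_m$. Their commutative dilations which reproduce the data have, in the worst case, size $(2^d+o(1))D_m$. Part (b) says that a flat extension may need moments of almost twice the given degree. This was known when the number of variables is large compared with the degree \cite{dDK}.

\subsection{Isometric embeddings}
For even $p$, every $(d+1)$-dimensional subspace of real $L_p$ embeds isometrically into $\ell_p^N$ with $N\le\binom{p+d}{d}$; see \cite{Rez,DJP}. This bound is also asymptotically sharp.

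\begin{corollary}
Let $d\ge3$ and let $p$ be even. Some $(d+1)$-dimensional subspace of real $L_p$ embeds isometrically into $\ell_p^N$ only if $N\ge\binom{p+d}{d}-O(p^{d-1}\log p)$.
\end{corollary}

\begin{proof}
Let $\mu$ have a density in $C_c^\infty(\R^d)$ and satisfy \eqref{eq:main} with $n=p-1$. Consider the span of $1,x_1,\dots,x_d$ in $L_p(\mu)$. An isometric embedding into $\ell_p^N$ amounts to an identity
$$
\int(y_0+y\cdot x)^p\,d\mu(x)=\sum_{j=1}^N(a_{j0}y_0+a_j\cdot y)^p.
$$
Compare the coefficients of the monomials divisible by $y_0$. We find that $\sum_{a_{j0}\ne0}a_{j0}^p\,\delta_{a_j/a_{j0}}$ is a rule of degree $p-1$ for $\mu$. Finally, $D_{p-1}=D_p-O(p^{d-1})$.
\end{proof}

\section{Examples}

\subsection{Eight points}
For $d=3$, the vector $\gamma=(\frac\pi2,\frac\pi2,\frac\pi2)$ satisfies \eqref{eq:gamma} and gives the polynomial of the Introduction. Take $k=1$ and $y_i=\tan(\theta_i/2)$. Then
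$$
\tfrac12\,P\prod_{i=1}^3(1+y_i^2)=1+y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2+4y_1y_2y_3.
$$
Up to the sign of one variable, this is the dehomogenized Choi--Lam quartic \cite{CL}. The set $Z''$ consists of the four points of $\{-1,1\}^3$ whose coordinates have product $-1$. The set $Z'$ consists of $(\infty,0,0)$, $(0,\infty,0)$, $(0,0,\infty)$ and $(\infty,\infty,\infty)$. The zeros at infinity make up half of the total, which explains why we work on the torus.

\subsection{Spheres and the Lorentz cone}
The unit sphere in $\R^{d+1}$ and the quadric $x_0^2=x_1^2+\dots+x_d^2$ both have $H(n)=2n^d/d!+O(n^{d-1})$. By Theorem~\ref{Thm:variety}, for $d\ge3$ there are measures on the sphere, and on the boundary of the Lorentz cone, which need $(2+o(1))\,n^d/d!$ nodes on the respective quadric.

\section{Concluding remarks}

\begin{remark}
The case $d=2$ is not settled here. The same formula gives $P=1+\cos k(\theta_1-\theta_2)$, whose zeros form curves, and by \cite{RS} the ratio $C_n/D_n$ is asymptotically at most $3/4$. The problem is closely tied to the largest finite number of real zeros of a non-negative ternary form of degree $2m$. That number is known to lie asymptotically between $\frac43m^2$ and $\frac32m^2$ \cite{BDIM}.
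\end{remark}

\begin{remark}
Our theorems concern the worst case. They give no lower bound for a specific measure such as Lebesgue measure on a cube. The measure of Theorem~\ref{Thm:torus} may be taken with equal weights and well separated atoms, but those of Section~\ref{Sec:nodes} involve very different scales. It would be useful to have extremal measures for the total degree which are equally well conditioned.
\end{remark}

\begin{remark}
The true order of $D_n-C_n$ for $d\ge3$ remains unknown. Theorem~\ref{Thm:main} bounds it by $O(n^{d-1}\log n)$, and the whole of this loss arises along the faces of the cubes in the packing.
\end{remark}

\end{document}
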